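\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cN{\mathcal{N}}
\newcommand\one{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\title{Pleijel's nodal domain theorem for atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Pleijel's theorem for the $N$-electron Coulomb Hamiltonian of any neutral or positively charged atom or molecule with fixed nuclei. An eigenfunction associated with the $k$-th eigenvalue below the essential spectrum has at most $(9/(2\pi^2)+o(1))k$ nodal domains, counted up to permutations of identical particles. Courant's bound is therefore attained only finitely many times. The particles may be fermions, bosons or distinguishable. The constant is Pleijel's constant for dimension $3$, although the configuration space has dimension $3N$. Earlier results for Schr\"odinger operators covered the case of one electron. We also treat atoms with a nucleus of finite mass.
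\end{abstract}

\section{Introduction}
\subsection{Problem and results}

This paper is concerned with the number of nodal domains of highly excited bound states of atoms and molecules. We fix an integer $N\ge1$, points $a_1,\dots,a_L\in\RR^3$, positive charges $Z_1,\dots,Z_L$ with sum $Z$, and a constant $\beta\ge0$. We consider, in $\RR^{3N}$, the operator
\[
H=\sum_{i=1}^N\Big(-\Delta_{x_i}-\sum_{l=1}^L\frac{Z_l}{|x_i-a_l|}\Big)+\beta\sum_{i<j}\frac1{|x_i-x_j|},
\]
and we denote by $h$ its quadratic form, defined on $H^1(\RR^{3N})$. Our standing assumption is
\begin{equation}\label{eqCharge}
q:=Z-\beta(N-1)>0.
\end{equation}
The physical value is $\beta=1$, and \eqref{eqCharge} then holds for all neutral systems and all positive ions.

To take statistics into account, we divide $\{1,\dots,N\}$ into non-empty subsets, called \emph{species}, each of which is declared bosonic or fermionic. Let $G$ be the group of permutations preserving every species. For $\sigma\in G$, let $\chi(\sigma)$ be the product of the signs of its restrictions to the fermionic species. We let $H$ act in
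\[
\cH:=\{w\in L^2(\RR^{3N};\RR)\,;\,w\circ\sigma=\chi(\sigma)w\mbox{ for all }\sigma\in G\},
\]
where $\sigma$ permutes the variables $x_i$. With $N$ species, no symmetry is imposed. Two fermionic species describe electrons with prescribed numbers of up and down spins.

Removing the particle $i$ leaves an operator $H^{(i)}$ of the same type, acting in a space $\cH^{(i)}$ of functions of $N-1$ particles. We call it the \emph{ion}, and write $h^{(i)}$ for its form. If $N=1$, we agree that $\cH^{(1)}=\RR$ and $H^{(1)}=0$. We set
\[
\Sigma:=\min_i\,\inf\operatorname{spec}H^{(i)},\qquad K_i:=\ker(H^{(i)}-\Sigma).
\]
The following statement combines the classical HVZ and Zhislin theorems (see \cite{Zhi} and \cite[XIII.3, XIII.5]{RS}). Section \ref{secWeyl} includes a proof valid for every choice of species.

\begin{thm}\label{thmZhislin}
The spectrum of $H$ below $\Sigma$ consists of an infinite sequence of eigenvalues $E_1\le E_2\le\dots$, repeated according to their finite multiplicities and converging to $\Sigma$.
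\end{thm}

The ion also satisfies \eqref{eqCharge}, so the spaces $K_i$ have finite dimension. We choose a set $\cI$ containing one particle of each species, and we define
\[
s:=\#\{i\in\cI\,;\,K_i\neq\{0\}\},\qquad m:=\sum_{i\in\cI}\dim K_i .
\]
Thus $1\le s\le m$.

An eigenfunction $u$ is continuous \cite{Kato,Simon}, and its \emph{nodal domains} are the connected components of $\{u\ne0\}$. The group $G$ permutes them. We call \emph{nodal class} the union of the nodal domains in one orbit. A class contains at most $\#G$ domains, and it is a single domain when no symmetry is imposed. We denote by $\nu_k$ the largest number of nodal classes of an eigenfunction associated with $E_k$. Classes are the objects to which Courant's argument applies in $\cH$.

\begin{thm}\label{thmCourant}
For all $k\ge1$, we have $\nu_k\le k$.
\end{thm}

For fermions and $k=1$, this is the tiling theorem of D.~Ceperley \cite{Cep}. We recall the standard proof in Section \ref{secRestr}.

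For the Dirichlet Laplacian in a bounded domain of $\RR^n$, $n\ge2$, Courant's bound is not asymptotically sharp. By results of \AA.~Pleijel \cite{Ple} and of P.~B\'erard and D.~Meyer \cite{BM}, the upper limit of the ratio between the nodal count and $k$ is at most
\[
\gamma(n):=\frac{2^{n-2}n^2\,\Gamma(n/2)^2}{j_{n/2-1,1}^{\,n}}<1,
\]
where $j_{n/2-1,1}$ is the first positive zero of the Bessel function $J_{n/2-1}$. The Neumann case was solved by I.~Polterovich \cite{Pol} for piecewise analytic planar domains and by C.~L\'ena \cite{Len} in all dimensions. See \cite{DFV} for rough domains and \cite{FH} for degenerate operators.

The question of which Schr\"odinger operators obey Pleijel's theorem is raised in \cite{CHH} (see also \cite[2.3]{BHH}). P.~Charron \cite{Cha} treated the harmonic oscillator. With B.~Helffer and T.~Hoffmann-Ostenhof \cite{CHH}, he then treated a class of radial potentials which includes that of the hydrogen atom. The most general results we know of are those of P.~Charron and C.~L\'ena \cite{CL}, for potentials which need not be radial and which tend to $+\infty$ or to $0$ at infinity. All these works obtain the constant $\gamma(n)$ in $\RR^n$. None of them applies to $H$ when $N\ge2$: the potential then has no limit at infinity, it is singular along unbounded sets, and the phase space volume in Weyl's formula is infinite. To our knowledge, no asymptotic improvement of Courant's bound was available even for helium. Our main result provides one for every $N$.

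\begin{thm}\label{thmMain}
Under Assumption \eqref{eqCharge},
\[
\limsup_{k\to+\infty}\frac{\nu_k}{k}\le\frac sm\,\gamma(3)\le\gamma(3)=\frac9{2\pi^2}=0.4559\ldots
\]
In particular, the equality $\nu_k=k$ holds for only finitely many $k$.
\end{thm}

The nucleus of an atom can be allowed to move. If $\mu\ge0$ is the ratio of the electron mass to the nuclear mass, removing the center of mass leads to the operator
\[
H_\mu:=H-\mu\Big(\sum_{i=1}^N\nabla_{x_i}\Big)^2,\qquad\mbox{with }L=1\mbox{ and }a_1=0.
\]
The ion and the quantities $\Sigma$, $s$, $m$ and $\nu_k$ are defined as before, with the same value of $\mu$.

\begin{thm}\label{thmMass}
Under Assumption \eqref{eqCharge}, Theorems \ref{thmZhislin}, \ref{thmCourant} and \ref{thmMain} hold for $H_\mu$.
\end{thm}

One can also count the eigenvalues of all spin configurations together. The Hamiltonian $\widehat H$ of $N$ electrons with spin is unitarily equivalent to the direct sum, over $p\in\{0,\dots,N\}$, of the operators $H$ with two fermionic species of sizes $p$ and $N-p$ (an empty species being omitted). Let $\widehat\nu_k$ be the largest number of nodal classes of a component, in this sum, of a real eigenfunction associated with the $k$-th eigenvalue of $\widehat H$.

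\begin{thm}\label{thmSpin}
Under Assumption \eqref{eqCharge}, $\displaystyle\limsup_{k\to+\infty}\widehat\nu_k/k\le 9/(4\pi^2)$.
\end{thm}

We do not claim that these constants are optimal. However, the natural guess $\gamma(3N)$ is wrong for the class of operators considered here. The sequence $\gamma(n)$ decreases to $0$ \cite{HPS}, whereas we have the following example.

\begin{prop}\label{propExample}
Let $N\ge2$, $L=1$ and $\beta=0$, and take as species $\{1\}$ and the bosonic species $\{2,\dots,N\}$. Then $\limsup_{k\to+\infty}\nu_k/k\ge1/9$.
\end{prop}

\subsection{Overview of the paper}

We prove Theorem \ref{thmMain} in Section \ref{secProof}. The starting point is the idea of L\'ena \cite{Len}. He uses a partition of unity to sort the nodal domains into two types. The sharp Faber--Krahn inequality applies to the first type, and a crude form of it shows that the second type is rare. Partitions of unity were brought to one-particle Schr\"odinger operators in \cite{CL}, and spherical shells are used in \cite{Cha,CHH}. Here the rare classes are those attached to the region where all the electrons are near the nuclei. The others are attached to a region where one electron is far away. We sort the classes by the sign of a localized energy, because the mass criterion of \cite{Len} is too coarse at the small energy scale $\Sigma-E_k$.

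The main difficulty is that the sharp Faber--Krahn inequality must be applied in $\RR^3$, to the position $y$ of the outer electron. Disjoint subsets of $\RR^{3N}$ need not have disjoint projections on $\RR^3$, and a nodal class may project onto the whole space. We therefore replace the projection by a smaller set, which we call the \emph{shadow}. It consists of the points $y$ above which the localized eigenfunction, restricted to the class, is close to a ground state of the ion. Ground states vanish only on null sets, and this forces the shadows of different classes to be disjoint. Outside its shadow, a class pays a fixed amount of energy, given by the spectral gap of the ion. This amount is much larger than the kinetic energy of the outer electron, so it acts almost like a Dirichlet condition.

Four auxiliary results are proved in Section \ref{secAux}. The first replaces Green's formula on a nodal domain.

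\begin{prop}\label{propRestr}
Let $u\in\cH$ be an eigenfunction with eigenvalue $E$, and $O$ a nodal class of $u$. Then $u_O:=\one_Ou$ belongs to $\cH\cap H^1(\RR^{3N})$, $\nabla u_O=\one_O\nabla u$, and $h[u_O]=E\|u_O\|^2$.
\end{prop}

The second gives the disjointness of the shadows. We denote by $P_i$ the orthogonal projection of $L^2(\RR^{3N-3})$ onto $K_i$, and we set $P_i^\perp:=1-P_i$.

\begin{prop}\label{propOverlap}
There is $c_0\in(0,1]$ such that, for all $i$, two functions $f_1,f_2\in L^2(\RR^{3N-3})$ with $f_1f_2=0$ almost everywhere cannot both satisfy $\|P_i^\perp f\|^2<c_0\|f\|^2$.
\end{prop}

The third is a Faber--Krahn inequality in which the Dirichlet condition is replaced by a barrier of finite height. It follows from classical rearrangement inequalities.

\begin{prop}\label{propFK}
Let $0<\kappa<\sqrt b$ and let $S\subset\RR^3$ have finite measure. If a non-zero function $F\in H^1(\RR^3)$ satisfies
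\[
\int_{\RR^3}|\nabla F|^2+b\int_{\RR^3\setminus S}F^2\le\kappa^2\int_{\RR^3}F^2,
\qquad\mbox{then}\qquad
|S|\ge\frac{4\pi^4}{3\kappa^3}\Big(1-\frac{\kappa}{\sqrt b}\Big)^3 .
\]
\end{prop}

The last one plays the role of Weyl's law. It is obtained from trial functions of Zhislin's type, and we claim no novelty for it. Let $\cN(E)$ be the rank of the spectral projection of $H$ on $(-\infty,E)$.

\begin{prop}\label{propWeyl}
We have $\displaystyle\liminf_{\eps\to0^+}\eps^{3/2}\cN(\Sigma-\eps)\ge m\,q^3/24$.
\end{prop}

Section \ref{secExt} contains the proofs of Theorems \ref{thmMass} and \ref{thmSpin} and of Proposition \ref{propExample}.

\section{Proof of the main theorem}\label{secProof}

\subsection{Preliminaries}\label{secPrelim}

In this section, $C$ denotes positive constants which depend only on the operator and may change from line to line. By Hardy's inequality,
\begin{equation}\label{eqHardy}
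h[v]\ge\frac12\|\nabla v\|^2-C\|v\|^2\qquad\mbox{for all }v\in H^1(\RR^{3N}).
\end{equation}

We use a partition of unity of Ruelle--Simon type (see \cite[Chapter 3]{CFKS}). We fix $\theta=1/2$ and take a large parameter $R\ge1$. We set
\[
\rho(x):=\max_j|x_j|,\qquad t_i(x):=\Big(\frac{|x_i|}{\rho(x)}-\theta\Big)_+,\qquad
\alpha(x):=\frac\pi2\min\Big\{\Big(\frac{\theta\rho(x)}R-1\Big)_+,1\Big\},
\]
and we define
\[
J_0:=\cos\alpha,\qquad J_i:=\frac{t_i\sin\alpha}{(t_1^2+\dots+t_N^2)^{1/2}}\quad(1\le i\le N),\qquad W:=\sum_{i=0}^N|\nabla J_i|^2,
\]
with $J_i(0)=0$ for $i\ge1$. The denominator is at least $1-\theta$. These functions $J_i$ are therefore Lipschitz, and they have the following properties.
\begin{enumerate}
\item[i.] $\sum_{i=0}^NJ_i^2=1$, and $J_0$ vanishes where $\rho\ge2R/\theta$.
\item[ii.] For $i\ge1$, we have $|x_i|\ge\theta\rho\ge R$ on the support of $J_i$.
\item[iii.] $W\le C/\max(\rho,R)^2$.
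\item[iv.] $J_0$ and $W$ are invariant under all permutations of the particles, and a permutation sending $i$ to $j$ transforms $J_i$ into $J_j$.
\end{enumerate}
For $E\in\RR$, we write $Q_E[v]:=h[v]-\int(E+W)v^2$. Expanding the gradients and using Property i gives the IMS formula
\begin{equation}\label{eqIMS}
h[w]-E\|w\|^2=\sum_{i=0}^NQ_E[J_iw]\qquad\mbox{for all }w\in H^1(\RR^{3N}).
\end{equation}

When a particle $i$ has been chosen, we write $y:=x_i$, we denote by $z\in\RR^{3N-3}$ the positions $z_j=x_j$ of the other particles, and we set $w_y:=w(\cdot,y)$. Then
\begin{equation}\label{eqFiber}
h[w]=\int_{\RR^3}h^{(i)}[w_y]\,dy+\|\nabla_yw\|^2+\int I\,w^2,
\qquad
I:=-\sum_l\frac{Z_l}{|y-a_l|}+\beta\sum_{j\ne i}\frac1{|y-z_j|}.
\end{equation}
If $w\in\cH$, Property iv shows that $(J_iw)_y\in\cH^{(i)}$ for almost every $y$. Expanding each term of $I$, we find
\begin{equation}\label{eqNear}
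\Big|I+\frac q{|y|}\Big|\le C\,\frac{1+|z|}{|y|^2}\qquad\mbox{if }C(1+|z|)\le|y|.
\end{equation}
Dropping the repulsive terms and using Properties ii and iii, we also find, for $R$ large,
\begin{equation}\label{eqFar}
I\ge-\frac C{|y|}\quad\mbox{and}\quad W\le\frac C{|y|^2}\qquad\mbox{on the support of }J_i.
\end{equation}
Finally, for $p,\eps>0$, an integration in polar coordinates gives
\begin{equation}\label{eqIntegral}
\int_{\RR^3}\Big(\frac p{|y|}-\eps\Big)_+^{3/2}dy=\frac{4\pi p^3}{\eps^{3/2}}\int_0^1t^{1/2}(1-t)^{3/2}\,dt=\frac{\pi^2p^3}{4\,\eps^{3/2}} .
\end{equation}

\subsection{First main step: two types of nodal classes}

We fix $\eta\in(0,1)$. The radius $R$ will be subject to finitely many lower bounds, which depend only on $\eta$ and on the operator. Let $u$ be an eigenfunction with eigenvalue $E=\Sigma-\eps<\Sigma$, and let $O$ be one of its nodal classes. According to Proposition \ref{propRestr} and Formula \eqref{eqIMS},
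\[
\sum_{i=0}^NQ_E[J_iu_O]=0.
\]
The functions $J_iu_O$ are not all zero. There is therefore an index $i$ such that
\begin{equation}\label{eqType}
J_iu_O\ne0\qquad\mbox{and}\qquad Q_E[J_iu_O]\le0.
\end{equation}
We say that $O$ is a \emph{core class} if \eqref{eqType} holds for $i=0$. Otherwise, it is an \emph{outer class}. In this case, by Property iv and the symmetry of $u_O$, Condition \eqref{eqType} holds for all the particles of some species, and hence for some $i\in\cI$. We choose such an $i$ and say that $O$ is of \emph{type} $i$.

\subsection{Core classes}

Let $O$ be a core class and $v:=J_0u_O$. Since $E<\Sigma$ and $W\le C$, Inequalities \eqref{eqHardy} and \eqref{eqType} give $\|\nabla v\|^2\le C\|v\|^2$. The Faber--Krahn inequality in $\RR^{3N}$ then gives $|\{v\ne0\}|\ge1/C$. The sets $\{v\ne0\}$ coming from different classes are disjoint, and they are contained in $\{\rho\le2R/\theta\}$. Consequently,
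\begin{equation}\label{eqCore}
\#\{\mbox{core classes}\}\le CR^{3N}.
\end{equation}
This bound does not depend on $\eps$.

\subsection{Outer classes}

Theorem \ref{thmZhislin}, applied to the ions, provides $g>0$ such that
\begin{equation}\label{eqGap}
h^{(i)}[f]-\Sigma\|f\|^2\ge2g\|P_i^\perp f\|^2
\end{equation}
for all $i$ and all $f\in\cH^{(i)}$ in the form domain. This includes the case $K_i=\{0\}$, in which the spectrum of $H^{(i)}$ starts strictly above $\Sigma$.

Let $O$ be an outer class of type $i$. We set
\[
w:=J_iu_O,\qquad F(y):=\|w_y\|_{L^2(\RR^{3N-3})}.
\]
The function $F$ is non-zero and vanishes for $|y|<R$. By the triangle inequality, the $L^2$-norm of a difference quotient of $F$ is at most that of the corresponding difference quotient of $w$ in $y$. Hence $F\in H^1(\RR^3)$ and
\begin{equation}\label{eqKinetic}
\|\nabla F\|\le\|\nabla_yw\|.
\end{equation}

We apply \eqref{eqNear} where $|z|\le|y|^{1/2}$, and \eqref{eqFar} elsewhere. For $R$ large, we obtain on the support of $J_i$
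\[
I-W\ge-\frac q{|y|}-\frac C{|y|^{3/2}}-\frac C{|y|}\one_{\{|z|>\sqrt R\}}.
\]
Let $\tau(R)$ be the largest of the operator norms of $\one_{\{|z|>\sqrt R\}}P_j$, $1\le j\le N$. It tends to $0$ as $R\to+\infty$, since the $P_j$ have finite rank. Moreover,
\[
\|\one_{\{|z|>\sqrt R\}}w_y\|^2\le2\tau(R)^2F(y)^2+2\|P_i^\perp w_y\|^2.
\]
We choose $R$ so large that $CR^{-1/2}+2C\tau(R)^2\le\eta$ and $2C/R\le g$. Then
\[
\int(I-W)\,w_y^2\,dz\ge-\frac{q+\eta}{|y|}F(y)^2-g\|P_i^\perp w_y\|^2 .
\]
Together with \eqref{eqFiber}, \eqref{eqType}, \eqref{eqGap} and \eqref{eqKinetic}, this yields
\begin{equation}\label{eqReduced}
0\ge Q_E[w]\ge\int_{\RR^3}\Big(|\nabla F|^2+g\|P_i^\perp w_y\|^2-\Big(\frac{q+\eta}{|y|}-\eps\Big)F^2\Big)dy.
\end{equation}

\subsection{Second main step: shadows of the outer classes}

We define the shadow of $O$ as the measurable set
\[
S_O:=\{y\in\RR^3\,;\,\|P_i^\perp w_y\|^2<c_0\|w_y\|^2\}.
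\]
If $O$ and $O'$ are distinct classes of type $i$, the product of $J_iu_O$ and $J_iu_{O'}$ is identically zero. By Proposition \ref{propOverlap}, \emph{the shadows of the classes of type $i$ are pairwise disjoint}. If $K_i=\{0\}$, they are all empty, because $c_0\le1$. Setting $b:=gc_0$, we deduce from \eqref{eqReduced} that
\begin{equation}\label{eqBarrier}
\int_{\RR^3}\Big(|\nabla F|^2+b\,\one_{\RR^3\setminus S_O}F^2-\Big(\frac{q+\eta}{|y|}-\eps\Big)F^2\Big)dy\le0 .
\end{equation}

To freeze the potential, we localize in thin shells. Let $\zeta(t)$ be equal to $\sin(\pi t/2\eta)$ on $[0,\eta]$, to $1$ on $[\eta,1]$, to $\cos(\pi(t-1)/2\eta)$ on $[1,1+\eta]$, and to $0$ elsewhere. For $j\in\mathbb Z$, we set
\[
\zeta_j(y):=\zeta\Big(\frac{\log|y|}\eta-j\Big),\qquad r_j:=e^{\eta j},\qquad A_j:=\{r_j\le|y|\le e^{\eta(1+\eta)}r_j\},\qquad p_j:=\frac{q+2\eta}{r_j}-\eps .
\]
The function $\zeta_j$ is supported in $A_j$, and for $y\neq0$,
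\[
\sum_j\zeta_j^2=1,\qquad\sum_j|\nabla\zeta_j|^2\le\frac{\pi^2}{4\eta^4|y|^2}.
\]
We require $R\ge\pi^2/(4\eta^5)$, so that the last quantity is at most $\eta/|y|$ on the support of $F$. We now apply the IMS formula to \eqref{eqBarrier}. At least one of the non-zero pieces $F_j:=\zeta_jF$ makes a non-positive contribution. Since $|y|\ge r_j$ on $A_j$, this piece satisfies
\begin{equation}\label{eqShell}
\int_{\RR^3}|\nabla F_j|^2+b\int_{\RR^3\setminus(S_O\cap A_j)}F_j^2\le p_j\int_{\RR^3}F_j^2 .
\end{equation}
We choose one such index and call it $j(O)$.

Let $j=j(O)$. Inequality \eqref{eqShell} forces $p_j>0$. As $F_j\ne0$, the shell $A_j$ meets $\{|y|\ge R\}$, so that $r_j\ge e^{-2}R$. Our last requirement on $R$ is $R\ge e^2(q+2)/(\eta^2b)$, which ensures that $p_j\le\eta^2b$. Proposition \ref{propFK}, with $\kappa^2=p_j$, now gives
\begin{equation}\label{eqVolume}
|S_O\cap A_j|\ge\frac{4\pi^4}{3}(1-\eta)^3\,p_j^{-3/2}.
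\end{equation}
In particular the shadow is not empty, so there is no class of type $i$ when $K_i=\{0\}$. For the other $i\in\cI$, disjointness of the shadows and \eqref{eqVolume} imply that, for every $j$,
\[
\#\{O\mbox{ of type }i\,;\,j(O)=j\}\le\frac{3}{4\pi^4(1-\eta)^3}\,(p_j)_+^{3/2}|A_j|.
\]
To sum over $j$, we use the disjoint shells $A_j':=\{r_{j-1}<|y|\le r_j\}$. We have $p_j\le(q+2\eta)/|y|-\eps$ on $A_j'$, and
\[
\frac{|A_j|}{|A_j'|}=M(\eta):=\frac{e^{3\eta(1+\eta)}-1}{1-e^{-3\eta}}.
\]
With the help of \eqref{eqIntegral}, we conclude that
\begin{equation}\label{eqOuter}
\#\{\mbox{outer classes}\}\le\frac{3sM(\eta)}{4\pi^4(1-\eta)^3}\int_{\RR^3}\Big(\frac{q+2\eta}{|y|}-\eps\Big)_+^{3/2}dy
=\frac{M(\eta)}{(1-\eta)^3}\,\frac{3s(q+2\eta)^3}{16\pi^2\,\eps^{3/2}} .
\end{equation}

\subsection{End of the proof}

Let $\eps_k:=\Sigma-E_k$, which tends to $0$. We add \eqref{eqCore} and \eqref{eqOuter} for an eigenfunction associated with $E_k$, and we multiply by $\eps_k^{3/2}$. Since $R$ is independent of $k$, the contribution of the core classes disappears as $k\to+\infty$. We then let $\eta\to0$, so that $M(\eta)\to1$, and we get
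\begin{equation}\label{eqUpper}
\limsup_{k\to+\infty}\eps_k^{3/2}\nu_k\le\frac{3sq^3}{16\pi^2}.
\end{equation}
On the other hand, $k>\cN(\Sigma-\eps_k)$. Proposition \ref{propWeyl} therefore gives
\[
\limsup_{k\to+\infty}\frac{\nu_k}k\le\frac{3sq^3}{16\pi^2}\cdot\frac{24}{mq^3}=\frac sm\cdot\frac9{2\pi^2}.
\]
As $j_{1/2,1}=\pi$, the last factor is $\gamma(3)$. This proves Theorem \ref{thmMain}.

\section{Proof of the auxiliary results}\label{secAux}

We will use the following form of unique continuation. The potential of $H$ is real analytic outside a finite union of affine subspaces of codimension $3$. The complement of this union is connected and has full measure, and eigenfunctions are real analytic there. An eigenfunction is therefore non-zero almost everywhere. The same holds for the ions.

\subsection{Proof of Proposition \ref{propRestr} and Theorem \ref{thmCourant}}\label{secRestr}

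For $\delta>0$, let $T_\delta(t):=\operatorname{sgn}(t)(|t|-\delta)_+$. Near a point of $O$, the function $\one_OT_\delta(u)$ coincides with $T_\delta(u)$. Near any other point it vanishes, since that point either belongs to another nodal class or is a zero of the continuous function $u$. Hence $\one_OT_\delta(u)\in H^1(\RR^{3N})$, with gradient $\one_{O\cap\{|u|>\delta\}}\nabla u$. By dominated convergence as $\delta\to0$, we have $u_O\in H^1(\RR^{3N})$ and $\nabla u_O=\one_O\nabla u$. The set $O$ is $G$-invariant, so $u_O\in\cH$. Testing the equation $Hu=Eu$ against $u_O$ gives $h[u_O]=E\|u_O\|^2$. This proves Proposition \ref{propRestr}.

Suppose now that $E=E_k$ and that $u$ has distinct classes $O_1,\dots,O_{k+1}$. Some non-zero combination $v$ of $u_{O_1},\dots,u_{O_k}$ is orthogonal to the first $k-1$ eigenfunctions. It satisfies $h[v]=E_k\|v\|^2$, so it is an eigenfunction. But it vanishes on the open set $O_{k+1}$, which is impossible. This proves Theorem \ref{thmCourant}.

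\subsection{Proof of Proposition \ref{propOverlap}}

If $N=1$, the functions are real numbers and one of them is zero, so there is nothing to prove. Let $N\ge2$ and assume that the statement fails. For some $i$, there are then sequences of unit vectors $f_1^n$, $f_2^n$ with $f_1^nf_2^n=0$, $P_i^\perp f_1^n\to0$ and $P_i^\perp f_2^n\to0$. Since $K_i$ has finite dimension, a subsequence of $(f_1^n,f_2^n)$ converges in $L^2$ to a pair $(\varphi_1,\varphi_2)$ of unit vectors of $K_i$. We obtain $\int|\varphi_1\varphi_2|=0$. This contradicts the fact that $\varphi_1$ and $\varphi_2$ are non-zero almost everywhere.

\subsection{Proof of Proposition \ref{propFK}}

Let $r\ge0$ be the radius of a ball of volume $|S|$, and let $F^*$ be the symmetric decreasing rearrangement of $|F|$. By \cite[Theorem 3.4 and Lemma 7.17]{LL}, we have $\int_SF^2\le\int_{\{|y|<r\}}(F^*)^2$ and $\|\nabla F^*\|\le\|\nabla F\|$. Since $\|F^*\|=\|F\|$, it follows that
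\begin{equation}\label{eqStar}
\int|\nabla F^*|^2+b\int_{\{|y|>r\}}(F^*)^2\le\kappa^2\int(F^*)^2.
\end{equation}
For $0<\lambda<\sqrt b$, we set $r(\lambda):=\lambda^{-1}\big(\pi-\arcsin(\lambda/\sqrt b)\big)$ and
\[
\phi(y):=\frac1{|y|}\times\begin{cases}\sin(\lambda|y|)&\mbox{if }|y|\le r(\lambda),\\
\sin(\lambda r(\lambda))\,e^{-\sqrt{b-\lambda^2}\,(|y|-r(\lambda))}&\mbox{if }|y|>r(\lambda).\end{cases}
\]
This function is positive, and it is $C^1$ because $\lambda\cot(\lambda r(\lambda))=-\sqrt{b-\lambda^2}$. It is an eigenfunction of $-\Delta+b\,\one_{\{|y|>r(\lambda)\}}$ with eigenvalue $\lambda^2$. By positivity, $\lambda^2$ is the bottom of the spectrum of this operator.

If $r<r(\kappa)$, then by continuity $r<r(\lambda)$ for some $\lambda\in(\kappa,\sqrt b)$. The left-hand side of \eqref{eqStar} is then at least $\lambda^2\int(F^*)^2$, a contradiction. Hence $r\ge r(\kappa)\ge\pi\kappa^{-1}(1-\kappa/\sqrt b)$, where we used $\arcsin t\le\pi t$ on $[0,1]$. The result follows from $|S|=4\pi r^3/3$.

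\subsection{Proof of Proposition \ref{propWeyl} and Theorem \ref{thmZhislin}}\label{secWeyl}

We prove both statements by induction on $N$, using from Section \ref{secProof} only the preliminaries. The induction hypothesis ensures that the bottom of the spectrum of each ion is an eigenvalue of finite multiplicity. This is also true, by our convention, when $N=1$. In particular $1\le m<+\infty$.

We first show that the spectrum below $\Sigma$ is discrete. Let $E<\Sigma$. By \eqref{eqFiber} and \eqref{eqFar}, for $R$ large, $i\ge1$ and $w\in\cH\cap H^1$,
\[
Q_E[J_iw]\ge\Big(\Sigma-E-\frac CR\Big)\|J_iw\|^2.
\]
We fix $R$ so that the factor on the right is positive. Let $w\neq0$ belong to the spectral subspace of $H$ for $(-\infty,E]$. Formula \eqref{eqIMS} shows that $J_0w\ne0$ and $Q_E[J_0w]\le0$. By \eqref{eqHardy}, the map $w\mapsto J_0w$ thus sends this subspace injectively onto a space of functions supported in a fixed ball, on which the $H^1$ and $L^2$ norms are equivalent. By Rellich's theorem, the subspace has finite dimension.

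We now construct trial functions. Let $\eta\in(0,1)$. By \eqref{eqIntegral} and approximation by lower Riemann sums, there are finitely many disjoint open cubes $B_l$, with closures in $\RR^3\setminus\{0\}$, such that
\[
b_l:=\inf_{Y\in B_l}\Big(\frac q{|Y|}-1\Big)>0,\qquad\sum_lb_l^{3/2}|B_l|\ge(1-\eta)\frac{\pi^2q^3}4 .
\]
Let $\mathcal F_l$ be spanned by the Dirichlet eigenfunctions of the cube $\eps^{-1}B_l$ with eigenvalues at most $(1-\eta)\eps b_l$, extended by zero. By Weyl's law for a cube, as $\eps\to0$,
\[
\dim\mathcal F_l\sim\frac{(1-\eta)^{3/2}}{6\pi^2}\,b_l^{3/2}|B_l|\,\eps^{-3/2}.
\]
Let $t:=\eps^{-2/3}$, and let $\vartheta$ be a Lipschitz function of $|z|$, equal to $1$ for $|z|\le t/2$ and to $0$ for $|z|\ge t$, with $|\nabla\vartheta|\le2/t$. For $\eps$ small and all $\varphi\in K_i$, we have $\|\vartheta\varphi\|\ge\|\varphi\|/2$. The eigenvalue equation for $\varphi$ then gives
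\[
h^{(i)}[\vartheta\varphi]-\Sigma\|\vartheta\varphi\|^2=\int|\nabla\vartheta|^2\varphi^2\le16\,\eps^{4/3}\|\vartheta\varphi\|^2 .
\]
For $|z|\le t$ and $y\in\eps^{-1}B_l$, Inequality \eqref{eqNear} gives $I+\eps\le-\eps b_l+O(\eps^{4/3})$. By \eqref{eqFiber}, every $v\in(\vartheta K_i)\otimes\mathcal F_l$ therefore satisfies
\begin{equation}\label{eqTrial}
h[v]-(\Sigma-\eps)\|v\|^2\le\big(-\eta\,\eps b_l+O(\eps^{4/3})\big)\|v\|^2,
\end{equation}
and the factor on the right is negative for $\eps$ small.

It remains to symmetrize. For $i\in\cI$ and $j$ in the same species, let $\sigma_{ij}$ be the transposition of $i$ and $j$ (the identity if $j=i$). We set $\widetilde v:=\sum_j\chi(\sigma_{ij})\,v\circ\sigma_{ij}$. The function $v$ has the required symmetry under the stabilizer of $i$ in $G$, and the $\sigma_{ij}$ represent the cosets of this stabilizer. Hence $\widetilde v\in\cH$. On the support of the $j$-th term, $j$ is the only particle with $|x_j|>t$, and $x_j$ lies in the closure of $\eps^{-1}B_l$. The terms corresponding to different pairs $(j,l)$ thus have supports which overlap at most on null sets, so they are orthogonal both in $L^2$ and for $h$.

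The functions $\widetilde v$, for all $i\in\cI$ and all $l$, consequently span a subspace of $\cH$ of dimension $m\sum_l\dim\mathcal F_l$. By \eqref{eqTrial}, the form $h-(\Sigma-\eps)\|\cdot\|^2$ is negative definite on it. The variational principle gives
\[
\liminf_{\eps\to0^+}\eps^{3/2}\cN(\Sigma-\eps)\ge(1-\eta)^{5/2}\,\frac{mq^3}{24}.
\]
Letting $\eta\to0$, we obtain Proposition \ref{propWeyl}. In particular, there are infinitely many eigenvalues below $\Sigma$, and by discreteness they converge to $\Sigma$. This proves Theorem \ref{thmZhislin} and completes the induction.

\section{Finite nuclear mass, spin, and an example}\label{secExt}

\subsection{Proof of Theorem \ref{thmMass}}

The form of $H_\mu$ is $h_\mu[w]=h[w]+\mu\|\sum_j\nabla_{x_j}w\|^2$, so \eqref{eqHardy} still holds. After a linear change of variables, $H_\mu$ is a Schr\"odinger operator whose potential is a sum of Coulomb terms. Its eigenfunctions are continuous \cite{Kato,Simon} and analytic away from the collisions. The proofs of Propositions \ref{propRestr} and \ref{propOverlap} and of Theorem \ref{thmCourant} are therefore unchanged. Formula \eqref{eqIMS} holds once we add $\mu\sum_i|\sum_j\nabla_{x_j}J_i|^2$ to $W$, which preserves Properties iii and iv.

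The main change concerns the variable $y$, which must be measured from the center of mass of the ion. Given $i$, we keep $z_j=x_j$ for $j\neq i$ and we set
\[
y:=x_i-\varkappa\sum_{j\ne i}x_j,\qquad\varkappa:=\frac\mu{1+(N-1)\mu}.
\]
This change of variables has Jacobian $1$, and $y$ is invariant under the permutations fixing $i$. We have $\nabla_{x_i}=\nabla_y$ and $\nabla_{x_j}=\nabla_{z_j}-\varkappa\nabla_y$ for $j\neq i$. The cross terms in the kinetic energy cancel, because $\varkappa=\mu(1-(N-1)\varkappa)$. Formula \eqref{eqFiber} becomes
\[
h_\mu[w]=\int_{\RR^3}h_\mu^{(i)}[w_y]\,dy+(1+\varkappa)\|\nabla_yw\|^2+\int I\,w^2,\qquad I=-\frac Z{|x_i|}+\beta\sum_{j\ne i}\frac1{|x_i-z_j|}.
\]
Since $|x_i-y|\le C|z|$, Inequality \eqref{eqNear} remains valid.

As $(N-1)\varkappa<1$, we can take $\theta\in((N-1)\varkappa,1)$ in the definition of the partition of unity. On the support of $J_i$, we then have
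\[
(\theta-(N-1)\varkappa)\rho\le|y|\le2\rho\qquad\mbox{and}\qquad|x_i|\ge\theta\rho.
\]
This gives \eqref{eqFar}. It also gives $|y|\ge R$ there, after we replace $R$ by a fixed multiple of itself in the definition of $\alpha$. In Section \ref{secWeyl}, the cost of the cut-off $\vartheta$ is still $O(\eps^{4/3})$. On the support of a trial function $v$, we still have $|x_i|\ge|y|-Ct>t$, so the symmetrized terms do not overlap.

Sections \ref{secProof} and \ref{secWeyl} thus apply with the kinetic energy in $y$ multiplied by $1+\varkappa$. We use Proposition \ref{propFK} with $p_j$ and $b$ divided by $1+\varkappa$, and we divide by $1+\varkappa$ the eigenvalue bound defining $\mathcal F_l$. The right-hand sides of \eqref{eqUpper} and of Proposition \ref{propWeyl} are both multiplied by $(1+\varkappa)^{-3/2}$, and their ratio is unchanged.

\subsection{Proof of Theorem \ref{thmSpin}}

For $0\le p\le N-1$, let $\Sigma_p'$ be the ground state energy of $N-1$ electrons of which $p$ have spin up. Let $\widehat\Sigma$ be the smallest of these numbers, and $n_0$ the number of indices $p$ for which it is attained. The ions of the $p$-th summand of $\widehat H$ have ground state energies $\Sigma'_{p-1}$ (if $p\ge1$) and $\Sigma'_p$ (if $p\le N-1$). Let $s_p$ be the number of these energies equal to $\widehat\Sigma$. Then
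\[
s_p\le n_0\qquad\mbox{and}\qquad\sum_{p=0}^Ns_p=2n_0.
\]
A summand with $s_p=0$ has finitely many eigenvalues below $\widehat\Sigma$. A summand with $s_p\ge1$ has $\Sigma=\widehat\Sigma$ and $m\ge s=s_p$.

The $k$-th eigenvalue of $\widehat H$ is therefore of the form $\widehat\Sigma-\eps_k$, with $\eps_k\to0^+$. For $k$ large, the non-zero components of an associated eigenfunction belong to summands with $s_p\ge1$. Inequality \eqref{eqUpper} and Proposition \ref{propWeyl} give
\[
\limsup_{k\to+\infty}\eps_k^{3/2}\,\widehat\nu_k\le\frac{3n_0q^3}{16\pi^2},\qquad
\liminf_{k\to+\infty}\eps_k^{3/2}\,k\ge\frac{2n_0q^3}{24}.
\]
The ratio of these bounds is $9/(4\pi^2)$.

\subsection{Proof of Proposition \ref{propExample}}

We may assume that $a_1=0$. The operator $-\Delta-Z/|y|$ in $\RR^3$ has eigenvalues $e_n=-Z^2/(4n^2)$, of multiplicity $n^2$, and its ground state is $e^{-Z|y|/2}$. We have $\Sigma=(N-1)e_1$. Since $2e_2>e_1$, a state with energy below $\Sigma$ has at most one excited particle. For $n\ge2$, the eigenvalue $\Sigma+e_n$ thus has multiplicity $2n^2$, and its first index satisfies $k_n\sim2n^3/3$.

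Take $n=3j$, and let $\psi$ be a real separated hydrogen eigenfunction with principal quantum number $3j$, angular momentum $2j$ and azimuthal number $j$. Its nodal set divides the radial variable into $j$ intervals, the polar angle into $j+1$ intervals, and the azimuth into $2j$ intervals. The function
\[
u(x)=\psi(x_1)\prod_{i=2}^Ne^{-Z|x_i|/2}
\]
is an eigenfunction in $\cH$ associated with $\Sigma+e_{3j}$. It has $2j^2(j+1)$ nodal domains, and each of them is $G$-invariant. Since $k_{3j}\sim18j^3$, we obtain $\limsup_{k\to+\infty}\nu_k/k\ge1/9$.

\end{document}
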